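# The Kříž model of configuration spaces in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** I. Kříž [K] and B. Totaro [T] showed that the rational cohomology of the space of $n$ ordered points on a smooth complex projective variety $X$ is computed by an explicit dg algebra built from the ring $H^*X$.

We prove that, modulo a prime, the fate of this theorem is governed by the first Betti number. If $b_1(X)>0$, it fails modulo *every* prime, for all large $n$. If $b_1(X)=0$, it holds additively over a single ring $\mathbb Z[1/N]$, for all $n$ at once. In complex dimension at most three, and for $p\ge5$, it holds additively modulo $p$ exactly when $H^1(X;\mathbb F_p)=0$.

## 1. Introduction and the main results

Throughout, $X$ is a closed connected oriented smooth manifold of dimension $2m\ge2$. We write $D_n\subset X^n$ for the union of the diagonals $\{x_i=x_j\}$, and $F(X,n):=X^n\setminus D_n$ for the ordered configuration space.

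The basic tool for computing $H^*F(X,n)$ is the spectral sequence of Cohen and Taylor [CT], which Totaro [T] identified with the Leray spectral sequence of $F(X,n)\subset X^n$. Its first nontrivial page depends only on the cohomology ring of $X$. For projective $X$ and rational coefficients there are no later differentials, by [T] and by the work of Fulton–MacPherson [FM] and Kříž [K]. The same holds for rationally formal manifolds, by Bendersky–Gitler [BG]. Answering a question of Totaro, Félix and Thomas [FT] found manifolds with later differentials. These come from rational Massey products, so the manifolds are not Kähler.

Much less is known in positive characteristic, where the weight arguments break down. Petersen [P] gave a complex valid over any ring, whose input is the cochain algebra of $X$ with its twisted commutative structure. Cirici and Horel [CH] obtained an $\ell$-adic version of Kříž's theorem for varieties of Tate type, within the range of tame homotopy theory. As far as we know, it has remained undecided, even for an elliptic curve, whether the Kříž–Totaro degeneration holds modulo $p$. This is the question we take up.

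Let $R$ be a principal ideal domain such that $H:=H^*(X;R)$ is free. For $h\in H$, let $h_i\in H^{\otimes n}$ be the pullback from the $i$-th factor. Let $\Delta_{ij}\in H^{\otimes n}$ be the class of the diagonal $\{x_i=x_j\}$.

**Definition 1.** The *Kříž model* $E_n(H)$ is the graded commutative $H^{\otimes n}$-algebra with exterior generators $G_{ij}=G_{ji}$ of degree $2m-1$, for $i\ne j$, and relations
$$G_{ij}G_{jk}+G_{jk}G_{ki}+G_{ki}G_{ij}=0,\qquad (h_i-h_j)G_{ij}=0 .$$
Its differential is $dG_{ij}=\Delta_{ij}$. We call the model *valid over $R$* if $H^*(F(X,n);R)\cong H^*E_n(H)$ as graded $R$-modules, for all $n$.

Over a field, $E_n(H)$ is the page $\mathbf E_{2m}$ of the Cohen–Taylor spectral sequence. Validity therefore means that $\mathbf E_{2m+1}=\mathbf E_\infty$ for all $n$.

**Theorem 2** (Kříž [K], Totaro [T]). *If $X$ is a smooth complex projective variety, the Kříž model is valid over $\mathbb Q$.*

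We say that $F(X,n)$ *has extra relations modulo $p$* if the kernel of
$$H^*(X^n;\mathbb F_p)\longrightarrow H^*(F(X,n);\mathbb F_p)$$
is strictly larger than the ideal generated by the $\Delta_{ij}$. In that case a later differential hits the bottom row of the spectral sequence. The total mod $p$ Betti number of $F(X,n)$ is then strictly smaller than that of $E_n(H)$. Our main result is the following dichotomy.

**Theorem 3.** *Let $X$ be a compact Kähler manifold, for instance a smooth projective variety.*

*(i) If $b_1(X)>0$, then for every prime $p$ the space $F(X,n)$ has extra relations modulo $p$ for all sufficiently large $n$. Thus the Kříž model is valid over no field $\mathbb F_p$.*

*(ii) If $b_1(X)=0$, then there is an integer $N\ge1$ such that the Kříž model is valid over $\mathbb Z[1/N]$, and hence over $\mathbb F_p$ for all $p\nmid N$.*

Part (i) comes from an obstruction carried by the fundamental group, which we establish in Section 3.

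**Theorem 4.** *Suppose that, for infinitely many $n$, the space $F(X,n)$ has no extra relations modulo $p$. Put $Z:=\{v\in H^1(X;\mathbb F_p): v^2=0\}$.*

*(i) There is a homomorphism with dense image from $\pi_1X$ to a free pro-$p$ group $\Gamma$, such that $Z\subset H^1(\Gamma;\mathbb F_p)$.*

*(ii) If $p$ is odd, the pro-$p$ completion of $\pi_1X$ is free.*

*(iii) If $X$ is Kähler, then $Z=0$.*

Reductions of integral classes lie in $Z$, so (iii) implies Theorem 3(i).

We turn to the positive results. They are anticipated in [FT, §1], where the Bendersky–Gitler comparison is stated over any field over which $X$ has a commutative model, with Anick's theorem [A] as a source of such models. The meaning of "model" matters here. The cochains of a torus are formal as an associative algebra, and yet Theorem 3(i) applies to it.

A sufficient condition is provided by the strongly homotopy commutative (shc) structure of Munkholm [Mu]; see also Ndombol–Thomas [NT]. Let $A:=C^*(X;R)$. The Künneth equivalence and the diagonal of $X$ give a morphism $\mu:A\otimes A\to A$ in the homotopy category of associative dg algebras.

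**Definition 5.** $X$ is *shc-formal over $R$* if $H$ is free and there is an isomorphism $f:H\to A$ in this homotopy category such that $f\mu_H=\mu(f\otimes f)$, where $\mu_H$ is the product of $H$.

**Theorem 6.** *The graded modules $H^*(F(X,n);R)$ depend only on the isomorphism class of the pair $(A,\mu)$. If $X$ is shc-formal over $R$, then the Kříž model is valid over $R$.*

So a single homotopy class $\mu$ suffices for all $n$, and no higher coherence is needed. This is why the integer $N$ in Theorem 3 does not depend on $n$. It also leads to explicit primes.

**Theorem 7.** *Let $p\ge 2m-1$ be an odd prime. Assume that $H^1(X;\mathbb F_p)=0$ and that $C^*(X;\mathbb F_p)$ is formal as an associative algebra. Then the Kříž model is valid over $\mathbb F_p$.*

**Corollary 8.** *Let $X$ be a compact Kähler manifold of complex dimension $m\le3$. Let $p$ be an odd prime, with $p\ge5$ if $m=3$. Then the Kříž model is valid over $\mathbb F_p$ if and only if $H^1(X;\mathbb F_p)=0$.*

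Theorems 6, 3(ii) and 7, and Corollary 8, are proved in Section 4. These statements are additive: we make no claim about cup products or about the action of the symmetric group.

## 2. Examples and first applications

The proof of Theorem 4 gives no bound on the number of points. For tori there is a linear bound, which will be proved in §3.3.

**Proposition 9.** *If $X$ is a complex torus, then $F(X,n)$ has extra relations modulo $p$ for all $n\ge2p+1$.*

**Example 10.** Let $X$ be a curve of positive genus, so that $F(X,n)$ is a classifying space for the pure braid group of $X$. By Theorem 3(i) and universal coefficients, the Kříž model does not compute the cohomology of all these groups over $\mathbb Z$, nor over any ring $\mathbb Z[1/N]$. In genus one it gives the wrong mod $2$ Betti numbers for five strands.

**Example 11.** For a simply connected projective surface, such as a K3 surface, the model is valid at every odd prime. For a Godeaux surface with fundamental group $\mathbb Z/5$, it is valid at every odd prime except $5$, where it fails.

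**Example 12.** For a product of projective spaces the model is valid over $\mathbb Z$. Since shc-formality passes to products, it is enough to treat $H=\mathbb Z[x]/(x^{m+1})$.

The simplicial cochains of $\mathbb{CP}^m$ vanish above degree $2m$. A cocycle representing $x$ therefore defines a quasi-isomorphism of algebras $H\to A$. The minimal free associative model of $H\otimes H$ has one generator of degree $q-j+1$ for each basis element of $\operatorname{Tor}^{H\otimes H}_j(\mathbb Z,\mathbb Z)$ of internal degree $q$, with $j\geq1$. This gives two generators of degree $2$, one of degree $3$, and otherwise only generators of degree $>2m$. Hence a morphism $H\otimes H\to H$ in the homotopy category is determined by its effect on $H^2$. So $\mu=\mu_H$, and Theorem 6 applies.

On the other hand, the integer $N$ cannot be dropped, even for rational varieties with torsion-free cohomology. The following is also proved in §3.3.

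**Proposition 13.** *Let $X$ be the blow-up of $\mathbb{CP}^m$ along an elliptic curve. If $2p+3\le m$, then $F(X,2p+1)$ has extra relations modulo $p$.*

## 3. Proofs related to the fundamental group

Fix a prime $p$ and a base point $*\in X$, and put $\pi:=\pi_1(X,*)$. The letter $\mathbb K$ denotes a finite extension of $\mathbb F_p$.

### 3.1. Loops and relative homology

For a finite set $S$, let $Y_S\subset X^S$ consist of the points having two equal coordinates, or a coordinate equal to $*$. We write $[n]:=\{1,\dots,n\}$.

Let $\varphi\in H^*(X;\mathbb K)$ be a class of odd degree with $\varphi^2=0$. Number the factors of $X^{n+1}$ from $0$ to $n$, and set
$$\tau_n(\varphi):=(\varphi_1-\varphi_0)\cdots(\varphi_n-\varphi_0).$$
This class lets us freeze the point $x_0$, and so pass to the punctured manifold. The corresponding reduction of the Kříž model appears in Berceanu–Markl–Papadima [BMP], and in dual form in [FT, §3].

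**Lemma 14.** *If $F(X,n+1)$ has no extra relations modulo $p$, then $\tau_n(\varphi)$ lifts to $H^*(X^{n+1},D_{n+1};\mathbb K)$. If $\tau_n(\varphi)$ lifts, then $\varphi_1\cdots\varphi_n$ lifts to $H^*(X^n,Y_{[n]};\mathbb K)$.*

*Proof.* Since $(\varphi_i-\varphi_0)^2=0$, the class $\tau_n(\varphi)$ restricts to zero on each diagonal. It is therefore orthogonal, for the Poincaré pairing, to the ideal $(\Delta_{ij})$. By hypothesis this ideal is the kernel of the restriction to $F(X,n+1)$. The orthogonal of that kernel is the image of $H^*_c(F(X,n+1))=H^*(X^{n+1},D_{n+1})$.

For the second assertion, pull back along the map of pairs $(X^n,Y_{[n]})\to(X^{n+1},D_{n+1})$, $x\mapsto(*,x)$. ∎

A *twisted commutative algebra* is a functor $S\mapsto B_S$ from finite sets and bijections to vector spaces, with natural associative, commutative and unital products $B_S\otimes B_T\to B_{S\sqcup T}$. Ideals are required to be stable under relabeling. Whenever we multiply elements, their label sets are understood to be disjoint. The example we need is
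$$B_S:=H_{|S|}(X^S,Y_S;\mathbb F_p)\otimes \mathrm{or}(\mathbb R^S),$$
with the cross product. The orientation line $\mathrm{or}(\mathbb R^S)$ cancels the Koszul signs.

By a *word* we mean a linear ordering $w=i_1\dots i_r$ of a finite set $S$. For a based loop $\gamma$, the map $\gamma^S:[0,1]^S\to X^S$ sends the boundary of the simplex $\{t_{i_1}\le\dots\le t_{i_r}\}$ into $Y_S$. The simplex thus defines a class $c_w(\gamma)\in B_S$, which depends only on $\gamma\in\pi$. We have $c_\emptyset=1$, and $c_w(1)=0$ for $w\neq\emptyset$.

Triangulating a product of two simplices, and cutting a simplex along the hyperplanes $t_i=1/2$, gives
$$c_w(\gamma)\,c_{w'}(\gamma)=\sum_{u\in \mathrm{Sh}(w,w')}c_u(\gamma),\tag{1}$$
$$c_w(\gamma\gamma')=\sum_{w=w'w''}c_{w'}(\gamma)\,c_{w''}(\gamma').\tag{2}$$
Here $\mathrm{Sh}(w,w')$ is the set of shuffles of the two words. In both subdivisions the new walls are mapped into $Y_S$. These classes and formulas are known from the work of Moriyama [Mo] and Looijenga–Stavrou [LS].

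Suppose that $\varphi$ has degree one, so that it is a homomorphism $\pi\to\mathbb K$. A product $c_1(\gamma_1)\cdots c_n(\gamma_n)$ of classes of one-letter words is the image of the absolute class $\gamma_1\times\dots\times\gamma_n$. Hence a lift of $\varphi_1\cdots\varphi_n$ yields an $\mathbb F_p$-linear map $\lambda:B_{[n]}\to\mathbb K$ with
$$\lambda\big(c_1(\gamma_1)\cdots c_n(\gamma_n)\big)=\varphi(\gamma_1)\cdots\varphi(\gamma_n).\tag{3}$$

### 3.2. A free pro-$p$ quotient

The heart of the matter is the next lemma.

**Lemma 15.** *Let $\varphi:\pi\to\mathbb K$ be a homomorphism. Suppose that, for every $n$, one has $c_1(\gamma_1)\cdots c_n(\gamma_n)\ne0$ whenever all $\varphi(\gamma_i)$ are nonzero. Then $\varphi$ factors continuously through a free pro-$p$ group $\Gamma$ in which $\pi$ has dense image.*

*Proof of Theorem 4, granting Lemma 15.* The set $Z$ is a linear subspace, and we may assume $Z\ne0$. Choose a basis $v_1,\dots,v_e$ of $Z$ and a basis $\xi_1,\dots,\xi_e$ of $\mathbb K:=\mathbb F_{p^e}$. Put $\varphi:=\sum\xi_iv_i$, so that $\varphi^2=0$.

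By Lemma 14 and (3), the products in Lemma 15 are nonzero for infinitely many $n$. They are then nonzero for all $n$, because a vanishing product can be lengthened. So $\varphi$ factors through $\Gamma$, and so do its coordinates $v_i$. This proves (i).

If $p$ is odd, then $Z=H^1(X;\mathbb F_p)$. The surjection from the pro-$p$ completion of $\pi$ to $\Gamma$ is thus an isomorphism on Frattini quotients. It has a section since $\Gamma$ is free, and this section is surjective. This proves (ii).

For (iii), every class in $H^1(\Gamma;\mathbb F_p)$ lifts to $H^1(\Gamma;\mathbb Z_p)$. Hence $Z\ne0$ implies $b_1(X)>0$. Moreover $H^1(X;\mathbb Z_p)/p\subset Z$, so $H^1(\Gamma;\mathbb Z_p)\to H^1(X;\mathbb Z_p)$ is onto by Nakayama's lemma.

Since $H^2(\Gamma;\mathbb Z/p^r)=0$ for all $r$, the product of any two classes in $H^1(X;\mathbb Z_p)$ vanishes. The same then holds in $H^1(X;\mathbb C)$. But a compact Kähler manifold $(X,\omega)$ with $b_1>0$ carries a nonzero holomorphic $1$-form $\eta$, and $\int_X\eta\wedge\bar\eta\wedge\omega^{m-1}\ne0$. This is a contradiction. ∎

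*Proof of Lemma 15.* We proceed in four steps.

**Step (1): the group $\Gamma$.** Let $\mathcal S$ consist of $1$ and all relabelings of the products in the statement. It is closed under multiplication and does not contain $0$. By Zorn's lemma there is an ideal $J\subset B$ maximal among those disjoint from $\mathcal S$.

The quotient $Q:=B/J$ has no zero divisors. Indeed, suppose that $f,g\notin J$ and $fg\in J$. The ideals $J+(f)$ and $J+(g)$ both meet $\mathcal S$. Any product of a relabeling of $f$ with a disjoint relabeling of $g$ is a relabeling of $fg$. Hence $J$ meets $\mathcal S$, which is absurd. From now on we take the $c_w(\gamma)$ in $Q$.

Concatenation of labels makes $\bigoplus_jQ_{[j]}$ a graded associative algebra, finite-dimensional in each degree. By (2), the map $\gamma\mapsto\sum_{j\le r}c_{12\dots j}(\gamma)$ is a homomorphism into the units of its truncation at degree $r$. The image $G_r$ is a finite $p$-group. The $c_w$ with $|w|\le r$ are functions on $G_r$, and they separate its points. Put
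$$\Gamma:=\varprojlim G_r .$$

If $\varphi(\gamma)\neq0$, then $c_1(\gamma)\ne0$ in $Q$. So $\varphi$ factors through $G_1$. A pro-$p$ group with $H^2(\Gamma;\mathbb F_p)=0$ is free [Se, I.4.2], and it remains to prove this vanishing.

**Step (2): an algebra of words.** Set
$$O_S:=\bigoplus_{T\subset S}\ \bigoplus_{w\text{ a word on }T}Q_{S\setminus T}\cdot[w].$$
The shuffle product of words makes $O$ a twisted commutative algebra containing $Q$. By (1), the $Q$-linear evaluation $\mathrm{ev}_\gamma:O\to Q$, $[w]\mapsto c_w(\gamma)$, is multiplicative. By (2), the formula
$$\gamma\cdot[w]:=\sum_{w=w'w''}c_{w''}(\gamma)\,[w']$$
defines a $Q$-linear left action of $\pi$, and $\mathrm{ev}_1(\gamma\cdot a)=\mathrm{ev}_\gamma(a)$.

The action preserves products, because deconcatenation is multiplicative for the shuffle product. On $O_S$ it factors through $G_{|S|}$, so $O_S$ is a discrete $\Gamma$-module.

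For $i\in S$, let $\partial_i:O_S\to O_{S\setminus i}$ send $f[iw]$ to $f[w]$, and kill all terms whose word does not begin with $i$. This map is equivariant. We obtain an exact sequence of $\Gamma$-modules
$$0\longrightarrow Q_S\longrightarrow O_S\xrightarrow{(\partial_i)}\bigoplus_{i\in S}O_{S\setminus i}\longrightarrow0,\tag{4}$$
with trivial action on $Q_S$.

**Step (3): a trace argument.**

**Claim 16.** *For $j>0$ and $y\in H^j(\Gamma;O_S)$, there is a nonzero $f\in Q_T$, for some $T$ disjoint from $S$, such that $fy=0$ in $H^j(\Gamma;O_{S\sqcup T})$.*

The class $y$ is inflated from $H^j(G;O_S)$, where $G=G_r$ for some $r\ge|S|$. Let $O'\subset O$ be the subalgebra fixed by the kernel of $\pi\to G$. It contains $Q$, $O_S$ and all words of length $\le r$, and it is stable under the $\partial_i$. Write $\operatorname{Tr}a:=\sum_{g\in G}g\cdot a$ for $a\in O'$.

For each $g\ne1$ in $G$, choose a nonempty word $w_g$ of length $\le r$ with $c_{w_g}(g)\ne0$. Use disjoint alphabets for different $g$. Put
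$$a_0:=\prod_{g\ne1}\big([w_g]-c_{w_g}(g)\big)\in O'.$$
Then $\mathrm{ev}_g(a_0)=0$ for $g\ne1$. Also $\mathrm{ev}_1(a_0)=\pm\prod c_{w_g}(g)$, which is nonzero because $Q$ has no zero divisors. Hence $\operatorname{Tr}a_0\ne0$.

Now choose $a\in O'_T$ with $\operatorname{Tr}a\ne0$ and $|T|$ minimal, and relabel so that $T\cap S=\emptyset$. By minimality, $\partial_i\operatorname{Tr}a=\operatorname{Tr}\partial_ia=0$ for all $i\in T$. So $f:=\operatorname{Tr}a$ lies in $Q_T$.

Multiplication by $f$ is the map
$$O_S\to O'_{S\sqcup T},\qquad x\mapsto\sum_{g\in G}g\cdot\big(a\,(g^{-1}\cdot x)\big).$$
It is the norm of a linear map, so it factors through an induced $G$-module. It therefore vanishes on $H^j(G;O_S)$. Inflating to $\Gamma$ proves the claim.

**Step (4): the vanishing.** Let $x\in H^2(\Gamma;\mathbb F_p)=H^2(\Gamma;O_\emptyset)$. By Claim 16 there is a nonzero $f\in Q_S$ such that $x\otimes f\in H^2(\Gamma;Q_S)$ dies in $H^2(\Gamma;O_S)$. By (4), $x\otimes f$ is the coboundary of a family of classes $y_i\in H^1(\Gamma;O_{S\setminus i})$.

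Apply the claim to each $y_i$ and multiply the resulting elements. This gives a nonzero $f'\in Q_T$ which kills all the $y_i$. Multiplication by $f'$ maps the sequence (4) for $S$ to the sequence (4) for $S\sqcup T$. Therefore
$$x\otimes ff'=0\quad\text{in}\quad H^2(\Gamma;\mathbb F_p)\otimes Q_{S\sqcup T}.$$
As $ff'\ne0$, we get $x=0$. This completes the proof of Lemma 15, and with it the proofs of Theorems 4 and 3(i). ∎

### 3.3. An explicit relation

Let $\alpha,\beta\in\pi$ commute, and put $s_i:=c_i(\alpha)$, $t_i:=c_i(\beta)$. Applying (2) to the word $ij$ gives $s_it_j=t_is_j$. Hence a homogeneous polynomial in $s,t$ of degree $|T|$ defines an element of $B_T$, invariant under all permutations of $T$.

**Lemma 17.** *In $B_{[2p]}$ one has $s^pt^p=s^{2p-1}t$.*

*Proof.* Put $q_r:=t(t-s)\cdots(t-(r-1)s)$, and let $a:=\alpha-1$, $b:=\beta-1$. In $\mathbb F_p[s,t]\otimes\mathbb F_p[\pi]$ define
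$$P_1:=b,\qquad P_{r+1}:=sP_r-\frac{q_r}{r!}\,a^r\quad(1\le r<p).$$
The coefficients of $P_r$ are homogeneous of degree $r-1$. We extend $c_w$ linearly to such elements, placing the polynomial coefficient on a set of labels disjoint from $w$. We prove by induction on $r\le p$ that
$$c_w(P_r)=0\ \text{ for }|w|<r,\qquad r!\;c_w(sP_r)=s^rq_r\ \text{ for }|w|=r.\tag{5}$$

The first equation is clear for $r=1$. Assume it for some $r$. Since $aP_r=P_ra$, formula (2) gives
$$s_{i_0}\,c_{i_1\dots i_r}(P_r)=c_{i_0\dots i_{r-1}}(P_r)\,s_{i_r}.$$
Let $|w|=r$. The element $c_w(sP_r)$ has $2r$ labels: the letters of $w$, and $r$ coefficient labels. It is invariant under permutations of the coefficient labels. By the last display, it is also invariant under an $(r+1)$-cycle through the letters of $w$ and one coefficient label. These permutations generate $\Sigma_{2r}$.

Consequently $r!\,c_w(sP_r)$ is the sum of the $c_u(sP_r)$ over all reorderings $u$ of $w$. By (1),
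$$\sum_uc_u(b)=t^r,\qquad \sum_uc_u(a^j)=\sum_i(-1)^{j-i}\binom ji\,i^rs^r=j!\,S(r,j)\,s^r,$$
where $S(r,j)$ is the Stirling number of the second kind. We have
$$sP_r=s^rb-\sum_{0<j<r}s^{r-j}\,\frac{q_j}{j!}\,a^j,\qquad t^r=\sum_{0<j\le r}S(r,j)\,s^{r-j}q_j .$$
The second equation in (5) follows.

For $r<p$, the two equations imply the first one for $r+1$. Indeed $c_w(a^r)$ vanishes for $|w|<r$ and equals $s^r$ for $|w|=r$.

Finally, for $r=p$ we obtain $0=s^pq_p=s^p(t^p-s^{p-1}t)$. ∎

*Proof of Proposition 9.* Let $\alpha,\beta$ be two elements of a basis of $\pi$. Choose $\varphi:\pi\to\mathbb F_{p^2}$ with $\varphi(\alpha)=1$ and $\varphi(\beta)=\xi\notin\mathbb F_p$. We have $\varphi^2=0$.

For $n\ge2p$, a map $\lambda$ as in (3) would send $s^{n-2p}(s^pt^p-s^{2p-1}t)=0$ to $\xi^p-\xi\ne0$. So $\tau_n(\varphi)$ does not lift. By Lemma 14, $F(X,n+1)$ has extra relations. ∎

*Proof of Proposition 13.* Let $C$ be the elliptic curve, and take $\varphi\in H^1(C;\mathbb F_{p^2})$ as above. Pull $\varphi$ back to the exceptional divisor and push it forward to $X$. This gives a class $\psi$ of degree $3$, and $\psi^2=0$ by the projection formula.

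As a topological bundle, the normal bundle of $C$ has a trivial summand of rank $m-2\ge2p+1$. So the exceptional divisor contains a copy of $C\times\mathbb{CP}^{2p}$. On it, $\psi$ restricts to $-\varphi\times h$, where $h$ is the hyperplane class.

Using the same point of $\mathbb{CP}^{2p}$ in every coordinate, we get a map of pairs
$$(C^{2p+1},D_{2p+1})\times\mathbb{CP}^{2p}\longrightarrow(X^{2p+1},D_{2p+1}).$$
It pulls $\tau_{2p}(\psi)$ back to $\tau_{2p}(\varphi)\times h^{2p}$. If $\tau_{2p}(\psi)$ lifted, integration over $\mathbb{CP}^{2p}$ would lift $\tau_{2p}(\varphi)$. We have just seen that this is impossible, so Lemma 14 applies. ∎

## 4. Configuration spaces and shc algebras

In this section, tensor products and extensions of scalars are derived.

### 4.1. Adding one point

*Proof of Theorem 6.* We attach to any pair $(A,\mu)$ a sequence of left $A^{\otimes n}$-modules $M_n$, starting with $M_1:=A$. For commutative $A$, this is a recursive form of the reduced graph complex of [FT, §1].

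For $i<n$, let $\mu_i:A^{\otimes n}\to A^{\otimes (n-1)}$ be the algebra morphism which applies $\mu$ to the factors $i$ and $n$, and puts the result in position $i$. Write $\mu_{i!}$ and $\mu_i^*$ for extension and restriction of scalars. Set
$$M_n:=\operatorname{fib}\Big(M_{n-1}\otimes A\longrightarrow\bigoplus_{i<n}\mu_i^*\mu_{i!}(M_{n-1}\otimes A)\Big),\tag{6}$$
where the components are the units of the adjunctions. Homotopic algebra maps give equivalent adjunctions, and each $\mu_i$ is used separately. So $M_n$ depends, up to equivalence, only on the isomorphism class of $(A,\mu)$.

Suppose that $\mu$ is unital up to homotopy, as it is in both cases below. Then $\mu_{i!}(M_{n-1}\otimes A)\simeq M_{n-1}$. The $i$-th component of (6) becomes the module map which extends the identity of $M_{n-1}\otimes1$.

First take $A=C^*(X;R)$. We show by induction that $M_n\simeq C^*(X^n,D_n)$. We have $M_{n-1}\otimes A\simeq C^*(X^n,D_{n-1}\times X)$. The morphism $\mu_i$ and the $i$-th component of (6) are both given by restriction along
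$$\delta_i:X^{n-1}\to X^n,\qquad x\mapsto(x,x_i).$$
The space $D_n$ is the union of $D_{n-1}\times X$ and the images of the $\delta_i$. Two such images meet only inside $D_{n-1}\times X$. By excision, the target in (6) is $C^*(D_n,D_{n-1}\times X)$. Hence the fiber is $C^*(X^n,D_n)$.

Lefschetz duality now gives
$$H^j(M_n)\cong H_{2mn-j}(F(X,n);R).\tag{7}$$
This proves the first assertion.

Next take the pair $(H,\mu_H)$, and abbreviate $E_n:=E_n(H)$. We use the decomposition of $E_n$ as the direct sum of the modules
$$H^{\otimes(n-k)}\cdot G_{i_1j_1}\cdots G_{i_kj_k},\qquad i_1<\dots<i_k,\quad j_l<i_l;$$
see [Be, Proposition 2.1], restated in [BMP, §2]. It rests on Arnold's integral basis for the algebra of the $G_{ij}$, and so it holds over $R$. In particular
$$E_n=(E_{n-1}\otimes H)\oplus\bigoplus_{i<n}E_{n-1}\cdot G_{ni}.$$
As a dg $H^{\otimes n}$-module, $E_n$ is thus the cone of the map
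$$\bigoplus_{i<n}\mu_i^*E_{n-1}[-2m]\longrightarrow E_{n-1}\otimes H,\qquad e\mapsto(e\otimes1)\Delta_{ni}.$$

Let $E_n^\vee:=\operatorname{Hom}_R(E_n,R)[-2mn]$, so that $E_1^\vee\cong H$ by Poincaré duality. Dualizing, we find that $E_n^\vee$ is the fiber of a module map
$$E_{n-1}^\vee\otimes H\longrightarrow\bigoplus_{i<n}\mu_i^*E^\vee_{n-1}.$$
Each component is the identity on $E_{n-1}^\vee\otimes1$, because the integral of $\Delta_{ni}$ over the $n$-th factor is $1$. By induction, $E_n^\vee\simeq M_n(H,\mu_H)$.

If $X$ is shc-formal, (7) therefore identifies $H_*(F(X,n);R)$ with the homology of $\operatorname{Hom}_R(E_n,R)$. The universal coefficient theorem finishes the proof. ∎

### 4.2. Inverting finitely many primes

*Proof of Theorem 3(ii).* A compact Kähler manifold is formal over $\mathbb Q$, by [DGMS] and [Su]. A rationally formal space is shc-formal over $\mathbb Q$; see [NT, I.5.4]. Let $f$ be a rational isomorphism as in Definition 5.

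Choose $N_0$ such that $H:=H^*(X;\mathbb Z[1/N_0])$ is free. Then $H^1=0$. For $\mathbb Z[1/N_0]\subset R\subset\mathbb Q$, let $A_R$ be the algebra of simplicial cochains of a finite triangulation of $X$.

Let $K$ be either $H$ or $H\otimes H$. The cobar–bar construction is a cofibrant replacement of $K$. So morphisms $K\otimes R\to A_R$ in the homotopy category are homotopy classes of twisting cochains from the reduced bar construction of $K$ to $A_R$; see [Mu].

Since $K^1=0$, this bar construction has finite rank in each degree, while $A_R$ has finite total rank. Hence a twisting cochain, or a homotopy between two of them, is given by finitely many elements of $R$ subject to polynomial equations. It follows that
$$[K\otimes\mathbb Q,A_{\mathbb Q}]=\varinjlim_N\,[K\otimes\mathbb Z[1/N],A_{\mathbb Z[1/N]}].$$

For $K=H$, this shows that $f$ is defined over some $\mathbb Z[1/N]$. After enlarging $N$, it is a quasi-isomorphism there. For $K=H\otimes H$, it shows that $f\mu_H=\mu(f\otimes f)$ after enlarging $N$ once more. Thus $X$ is shc-formal over $\mathbb Z[1/N]$, and Theorem 6 applies. The statement for $p\nmid N$ follows by universal coefficients. ∎

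### 4.3. Straightening the diagonal

We now work over $k:=\mathbb F_p$ with $p$ odd, and assume $H^1=0$.

We recall what we need of bar–cobar duality; see [HMS] and [A]. Consider augmented cochain algebras with finite-dimensional cohomology, $H^0=k$ and $H^1=0$. On these, the dual of the bar construction is a fully faithful contravariant functor to the homotopy category of connected chain algebras. It is compatible with tensor products.

This functor takes $A=C^*(X;k)$ to a minimal free algebra $T=(T(W),\partial)$, with $W_i$ dual to $H^{i+1}$ for $i\ge1$. The quadratic part of $\partial$ is dual to the cup product, so it maps $W$ into $[W,W]$. The algebra $A$ is formal if and only if $\partial$ can be chosen quadratic.

The morphism $\mu$ becomes a map $\nabla:T\to T\otimes T$ which is coassociative and cocommutative up to homotopy. Its linear part is $w\mapsto w\otimes1+1\otimes w$. We call such a map a *diagonal*. For quadratic $\partial$, the product $\mu_H$ corresponds to the diagonal $\nabla_0$ which makes $W$ primitive.

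Two maps $f,g$ out of $T$ are homotopic if $f-g=\partial h+h\partial$ for an $(f,g)$-derivation $h$ of degree one. Given $f$, any values of $h$ on $W$ determine such a $g$, by induction on degree.

Theorem 7 is therefore a consequence of Theorem 6 and the following lemma. The lemma is a variant, for quadratic differentials, of Anick's rigidification theorem [A].

**Lemma 18.** *Assume that $W$ is concentrated in degrees $1,\dots,p$ and that $\partial W\subset[W,W]$. For every diagonal $\nabla$ there is an automorphism $\sigma$ of $T$, with linear part the identity, such that $(\sigma\otimes\sigma)\nabla\sigma^{-1}\simeq\nabla_0$.*

*Proof.* Grade each $T^{\otimes r}$ by word length. Length never exceeds degree, and $\partial$ raises it by one. Suppose that $(\nabla-\nabla_0)|_W$ takes values of length $\ge\ell$, where $\ell\ge2$. Let $c$ be its component of length $\ell$. If $\ell>p$, then $\nabla=\nabla_0$. So it suffices to remove $c$ when $\ell\le p$.

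**Step (1): the cocycle conditions.** Let $\mathcal D^r=\operatorname{Hom}(W,T^{\otimes r})$ be the complex of derivations along the iterate of $\nabla_0$. Since $\partial W\subset[W,W]$, its differential $\delta$ involves only $\partial$ and the adjoint action of $W$ on $T^{\otimes r}$. Consider the maps
$$b_1x:=\nabla_0x-x\otimes1-1\otimes x\qquad(x\in T),$$
$$b_2y:=\big((\nabla_0\otimes1)y+y\otimes1-(1\otimes\nabla_0)y-1\otimes y,\ \ y-\mathrm{flip}(y)\big)\qquad(y\in T^{\otimes2}).$$
They commute with $\partial$ and with the adjoint action. So they induce chain maps $\mathcal D^1\to\mathcal D^2\to\mathcal D^3\oplus\mathcal D^2$, with $b_2b_1=0$.

The length $\ell+1$ part of $\partial\nabla=\nabla\partial$ says that $\delta c=0$. The length $\ell$ parts of the two homotopy equations, for coassociativity and cocommutativity, say that $b_2c=\delta h$. Here $h$ consists of the length $\ell-1$ components of the two homotopies.

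**Step (2): exactness.** We show that
$$c=b_1\theta+\delta h',\tag{8}$$
where $\theta\in\mathcal D^1$ is a cycle of degree $0$ and length $\ell$, and $h'\in\mathcal D^2$ has degree $1$ and length $\ell-1$.

Let $L\subset T$ be the Lie subalgebra generated by $W$. Then $T^{\otimes r}$ is the enveloping algebra of $L\otimes k^r$. Let $F^r\subset T^{\otimes r}$ be spanned by the products of fewer than $p$ elements of $L\otimes k^r$. It contains all words of length $<p$, and it is stable under $\partial$ and the adjoint action. By the Poincaré–Birkhoff–Witt theorem, symmetrization gives
$$F^r\cong\bigoplus_{j<p}\big((k^r)^{\otimes j}\otimes L^{\otimes j}\big)_{\Sigma_j}.\tag{9}$$
In degrees $\le p$, the quotient $T^{\otimes r}/F^r$ is $\Lambda^p(W_1\otimes k^r)$.

We first reduce to the case where $c$ takes values in $F^2$. This is automatic if $\ell<p$. If $\ell=p$, then $c$ is supported on $W_p$. The map $\delta h$ takes values in $F^3\oplus F^2$. So, modulo $F^2$, the values of $c$ are $2$-cocycles in the cobar complex of the exterior coalgebra on $W_1$.

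The cohomology of that complex is polynomial on $W_1$, so its $H^2$ lies in internal degree $2<p$. Hence $c\equiv b_1\theta_1$ modulo $F^2$, for some $\theta_1:W_p\to W_1^{\otimes p}$. This $\theta_1$ is a cycle, since $\partial W_1=0$ and $W_p$ does not occur in $\partial W$. We may thus replace $c$ by $c-b_1\theta_1$.

On the $j$-th summand of (9), with $j\ge1$, the maps $b_1,b_2$ are induced by $\Sigma_j$-maps
$$k^{\otimes j}\longrightarrow(k^2)^{\otimes j}\longrightarrow(k^3)^{\otimes j}\oplus(k^2)^{\otimes j}.$$
This sequence is exact in the middle. To see it, regard an element of $(k^2)^{\otimes j}$ as a function $e$ on the subsets of $[j]$. The equation $b_2e=0$ implies three things:

- $e$ is invariant under taking complements;
- $e([j])=0$;
- $e(S)=e(S')$ whenever $\emptyset\ne S\subset S'\ne[j]$.

So $e$ is a multiple of the indicator function of the proper nonempty subsets, which is $b_1(1)$.

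As $j<p$, the algebra $k[\Sigma_j]$ is semisimple. There are therefore equivariant maps $\kappa,\kappa'$ with $b_1\kappa+\kappa'b_2=\mathrm{id}$ on the middle term. The maps they induce on (9) preserve length and commute with $\partial$ and the adjoint action. We obtain $c=b_1(\kappa c)+\delta(\kappa'h)$, which is (8).

**Step (3): the correction.** The derivation $\theta$ preserves degree and raises length. For $x,y$ of positive degree with $|x|+|y|\le p$, we thus have $\theta^ix\cdot\theta^jy=0$ whenever $i+j\ge p$. Hence $\sum_{j<p}\theta^j/j!$ is multiplicative in degrees $\le p$. Its restriction to $W$ defines an automorphism $\sigma$ of $T$ which commutes with $\partial$.

Replacing $\nabla$ by $(\sigma\otimes\sigma)\nabla\sigma^{-1}$ changes $c$ into $c-b_1\theta=\delta h'$. The homotopy determined by $h'$ then removes this term. Neither operation creates terms of smaller length. This proves the lemma, and Theorem 7. ∎

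*Proof of Corollary 8.* If the model is valid, Theorem 4(iii) gives $H^1(X;\mathbb F_p)=0$. For the converse, by Theorem 7, we need only show that $\partial$ can be chosen quadratic. For $m\le2$ this is forced by degrees.

Let $m=3$. By Poincaré duality $W=W_1\oplus W_2\oplus W_3\oplus k z$, with $|z|=5$. On $T':=T(W_{\le3})$ the differential is quadratic. For degree reasons, $\nabla$ and its two homotopies restrict to $T'$. By Lemma 18 we may change generators so that $\nabla|_{T'}\simeq\nabla_0$.

Since $\nabla z-z\otimes1-1\otimes z\in T'\otimes T'$, the class of $\partial z$ is primitive in $H_4(T')$. The same is then true of each of its length components. By Poincaré duality we may write
$$\partial z=\sum_i[u_i,w_i]+\omega+\rho .$$
Here $\{u_i\}$ and $\{w_i\}$ are bases of $W_1$ and $W_3$, and $\omega\in[W_2,W_2]$. The term $\rho\in T(W_1\oplus W_2)$ collects the lengths $3$ and $4$.

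The image of $\rho$ in the enveloping algebra $T(W_1\oplus W_2)/(\partial W_3)$ is primitive. Its degree is $4<p$, so it is a Lie element. The ideal $(\partial W_3)$ consists of boundaries in $T'$. Using the Jacobi identity, we get
$$\rho=\sum_i[u_i,l_i]+\partial y,$$
with decomposable cycles $l_i\in T(W_1\oplus W_2)$ and $y\in T'$. Replacing $w_i$ by $w_i+l_i$, and $z$ by $z-y$, makes $\partial$ quadratic. ∎
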